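# Static prices in random-order markets with many items

Claude

*Autonomous unpublished manuscript*

## Abstract

With $k$ copies of a single item, one fixed price becomes efficient as $k$ grows. With many items, each stockout redirects buyers to other items, and under an adversarial arrival order no supply lifts the welfare guarantee of static prices above $1/2$. We settle the corresponding question for unit-demand buyers who arrive in random order. For any number of items and any independent value distributions without ties, there are static anonymous prices that obtain a $1-\frac{1}{\sqrt k+1}$ fraction of the optimal welfare. The loss is optimal up to a constant factor, and the best previous guarantee independent of the number of items was $1/2$. For gross-substitutes buyers we obtain $1-1/e$, which is optimal for unit supply. The proof adapts the sensitivity-based analysis of bid prices that Freund, Lykouris, Paulson, Sturt and Weng developed for refugee assignment. We also show that a single buyer of high sensitivity can prevent convergence to the optimum.

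## 1 Introduction

Many markets sell a limited inventory by setting a price for each item and letting customers choose until supplies run out. Such *static prices* treat all buyers alike, give no reason to misreport, and need no adjustment during the sale. Feldman, Gravin and Lucier [FGL15] showed that they recover half of the optimal expected welfare for a broad class of valuations. They also asked how the efficiency of posted prices depends on the minimum number $k$ of copies of an item (see also [GSW25]).

For one item the guarantee tends to one as $k$ grows [HKS07, CDL24, AM23]. For $m$ items it tends to one when $k\gg\log m$, because the seller can then make it unlikely that anything sells out [CDH+17]. Chawla, Dang, Huang and Wang [CDHW25] studied the remaining regime, in which the catalog is so large that some stockouts are certain. Huang [Hua26] recently proved that under an unknown, adversarial order, the ratio of static prices is exactly $1/2$ for every $k$, even for unit-demand buyers.

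This leaves open the standard stochastic case, in which buyers arrive in uniformly random order or are identically distributed. To our knowledge, no guarantee above $1/2$ that is independent of $m$ was known there, for any $k$.

Why does a random order not resolve the matter immediately? In a large catalog, some items sell out very early by chance. Their buyers move to other items and may exhaust those too. A vanishing fraction of cheap items can thereby empty the shelves of the items that carry most of the welfare. The usual dual prices can even have ratio zero (Example 1).

### 1.1 Our contributions

We determine the loss of static prices for unit-demand buyers in random order up to a constant factor. Table 1 compares the result with earlier guarantees.

| Prices | Order | Ratio | Reference |
|---|---|---|---|
| static | adversarial | exactly $1/2$ over all $m$ | [FGL15, Hua26] |
| static | adversarial | $1-O(\sqrt{\log m/k})$ | [CDH+17] |
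| dynamic | adversarial | $1-O(\sqrt{\log k/k})$ | [CDHW25] |
| static, one item | random | exactly $1-e^{-k}k^k/k!$ | [AM23] |
| **static, any $m$** | **random** | $\max\{1-\frac1e,\ 1-\frac1{\sqrt k+1}\}$ | Corollary 1 |

*Table 1: Welfare guarantees for unit-demand buyers.*

**Our framework.** Freund et al. [FLP+23] analyze static bid prices under group-level targets that depend on the entire arrival sequence. Their key idea is to ask how far one arrival can move a target. A variance bound built from these effects then gives each group a guarantee governed by its own size.

We apply this idea to the *leftover inventory of each item* (Section 3). For unit-demand buyers, removing one buyer changes a leftover by at most one copy, however long the ensuing chain of substitutions.

**Our prices.** The new step is that, in random order, the variance bound given by low sensitivity is proportional to the rate at which the item is being sold. An item with uncertain leftover must therefore be selling quickly. Integrating over time gives

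$$
\frac{u}{1-u}\cdot\frac{a}{1-a}\ \ge\ k ,
$$

where $u$ is the expected fraction of the item's copies that are sold and $a$ is the expected fraction of time it is in stock. The inequality holds at every price vector. Choosing prices that make $a$ large enough, but no larger, makes $u$ large as well (Section 4). The resulting guarantee holds item by item, so scarce items do not weaken the bound for plentiful ones.

**Extensions and limits.** For gross-substitutes buyers who want at most $d$ items, the ratio is at least $\max\{1-1/e,\ 1-\sqrt{d/k}\}$. Some dependence on $d$ is necessary (Proposition 2). With the amplifiers of [FLP+23], the guarantee extends to every group of buyers (Section 5). Our prices come from a fixed-point theorem, and we do not give a polynomial-time algorithm for finding them.

### 1.2 Related work

**Posted prices.** Balancing utilization against availability is the method of [CDL24, AM23] for one item. The random-order result of Arnosti and Ma [AM23] is the closest to ours. Ehsani et al. [EHKS18] obtain $1-1/e$ in random order for combinatorial auctions using prices that change over time, and they also study fixed-threshold allocation rules. Asymptotically optimal static prices are known under structural assumptions, such as interval preferences [CDH+17] or independent item values with monotone hazard rate [BBK21]. We allow a buyer's values to be correlated across items. Fixed-point arguments for item prices appear in [CCF+22].

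**Bid prices and substitution.** Classical bid prices minimize an expected Lagrangian [TvR98]. The analysis in [FLP+23] follows them until the first resource is exhausted, so its bounds deteriorate with the number of resources. We must instead analyze the market after many stockouts. Sample-path comparisons under substitution go back to Mahajan and van Ryzin [MvR01]. Vijaykumar [Vij21] proves concentration of cutoffs in the related random serial dictatorship, under a restriction on the number of objects.

**Threshold phenomena.** Combining a variance inequality with the derivative formula of Margulis and Russo [Mar74, Rus81] is a standard way to prove sharp thresholds. Lemma 2 applies this combination to inventories. Lemma 3 rests on a product-space form of the argument of Bollobás and Thomason [BT87].

## 2 Model

### 2.1 The multi-unit pricing problem

There are $k_j\ge1$ copies of each item $j\in[m]$, and $k=\min_jk_j$. Buyer $i\in[n]$ has a monotone submodular valuation $v_i$ on subsets of $[m]$, with $v_i(\emptyset)=0$ and $\mathbb E[v_i([m])]<\infty$. Valuations are drawn independently from known distributions, which may differ across buyers.

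Arrival times are uniform on $[0,1]$, independent of each other and of the valuations. For identically distributed buyers, this is equivalent to any order fixed in advance.

The seller posts $p\in\mathbb R_{\ge0}^m$ once. A buyer who finds the set $R$ in stock takes a bundle $S\subseteq R$ maximizing $v_i(S)-p(S)$, where $p(S)=\sum_{j\in S}p_j$. Welfare is the total value of the bundles taken.

As in [FLP+23, CDHW25], we exclude ties. Without randomized tie-breaking, ties obstruct static pricing already for one item.

**Assumption 1 (No ties).** For each $i$ and $p$, the following holds almost surely for every $R$. There is a smallest utility-maximizing bundle $D_i(R)\subseteq R$, and every other maximizer adds to it only items of price zero. The buyer takes $D_i(R)$.

For unit-demand or additive buyers, it suffices that the positive item values have a joint density conditional on which values are positive.

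### 2.2 Benchmark

Let $\mathrm{OPT}$ be the expected optimal welfare in hindsight. We compare with a stronger benchmark. A *plan* gives each buyer a random bundle $S_i$, determined by her own type and private randomness, such that $\sum_i\Pr\{j\in S_i\}\le k_j$ for every $j$. Define

$$
c_{ij}=v_i(S_i\cap[j])-v_i(S_i\cap[j-1]),\qquad V_j=\sum_i\mathbb E[c_{ij}].
$$

We call $V_j$ the *contribution* of item $j$. The value of the plan is $\sum_jV_j$, and submodularity gives

$$
v_i(T)\ge\sum_{j\in T}c_{ij}\qquad\text{for all }T\subseteq S_i. \tag{1}
$$

Some plan has value $\mathrm{OPT}$: give buyer $i$ her bundle in an optimal allocation computed with fresh samples of the other valuations.

### 2.3 Utilization and availability

Fix $p$, and let $Z_j(t)$ be the number of unsold copies of $j$ at time $t$. The *utilization* and *availability* of $j$ are

$$
u_j(p)=1-\frac{\mathbb E[Z_j(1)]}{k_j},\qquad a_j(p)=\int_0^1\Pr\{Z_j(t)>0\}\,dt .
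$$

Both refer to the actual market, with all of its stockouts.

## 3 Examples and Properties of Markets

### 3.1 Examples of valuations

A buyer is *unit-demand* if $v(S)=\max_{j\in S}v(\{j\})$. She *wants at most $d$ items* if $v(S)=\max\{v(T):T\subseteq S,\ |T|\le d\}$ for all $S$.

Her valuation is *gross substitutes* if, whenever some prices rise, the items of a demanded bundle whose prices did not change remain together in some demanded bundle [KC82]. Unit-demand and additive valuations are gross substitutes, and gross-substitutes valuations are submodular [GS99].

### 3.2 Low sensitivity

Fix prices, valuations and an order. For $B\subseteq[n]$, let $F_j(B)$ be the leftover of item $j$ when only the buyers in $B$ are served. The following is our counterpart of the sensitivity condition in [FLP+23].

**Definition 1.** A market is *$\chi$-sensitive* if, for every $p$, almost surely

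$$
0\le F_j(B\setminus\{i\})-F_j(B)\le\chi
$$

for all orders, all $B$, all $i$ and all $j$.

**Proposition 1.** A market of gross-substitutes buyers who each want at most $d$ items is $d$-sensitive. In particular, unit-demand markets are $1$-sensitive.

The proof is in Appendix A. The next result, proved in Appendix E, shows that convergence to the optimum can fail without a bound on sensitivity.

**Proposition 2.** For every $k\ge2$, there is an instance with $k$ copies of each item, unit-demand buyers and one additive buyer, in which every static price vector has expected welfare at most $0.99\cdot\mathrm{OPT}$.

## 4 Prices with a Guarantee Independent of the Number of Items

### 4.1 Calibrated Bid Price Control

Classical bid prices minimize $\sum_jk_jp_j+\sum_i\mathbb E\max_S(v_i(S)-p(S))$. This objective accounts only for first choices, which is not enough in a large catalog.

**Example 1.** There are $k\ge2$ copies of each of the items $0,1,\dots,N$, and all buyers are unit-demand. Each item $b\ge1$ has $2k$ buyers, each independently active with probability $1/4$. An active buyer values $b$ uniformly in $[1,2]$ and item $0$ uniformly in $[0,1]$. One further buyer values item $0$ uniformly in $[N^2,2N^2]$.

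Expected first-choice demand is below supply for every item, so the classical bid prices are zero. For fixed $t>0$, each item $b\ge1$ independently sends a buyer to item $0$ before time $t$, with a positive probability that does not depend on $N$. As $N\to\infty$, the last buyer is therefore served with vanishing probability. The others contribute $O(kN)$, so the ratio tends to zero.

We instead calibrate prices to availability in the actual market. For a $\chi$-sensitive market, set

$$
\gamma_j=\max\left\{1-\frac1e,\ \frac{\sqrt{k_j}}{\sqrt{k_j}+\sqrt\chi}\right\}.
$$

> **Algorithm 1: Calibrated Bid Price Control (CAL)**
>
> 1. Choose $p\ge0$ such that, for every $j$,
> $$a_j(p)\ge\gamma_j,\quad\text{with equality if }p_j>0. \tag{2}$$
> 2. Offer $p$ to every buyer while supplies last.

The first step is well defined by Brouwer's theorem (proof in Appendix B).

**Lemma 1.** Prices satisfying (2) exist.

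### 4.2 Performance guarantee

**Theorem 1.** In a $\chi$-sensitive market, for every plan, the expected welfare of CAL is at least $\sum_j\gamma_jV_j$.

Together with Proposition 1, this gives our main result.

**Corollary 1.** For any number of items and buyers, there are static anonymous prices whose expected welfare in random order is at least

- $\max\{1-\frac1e,\ 1-\frac1{\sqrt k+1}\}\cdot\mathrm{OPT}$ for unit-demand buyers;
- $\max\{1-\frac1e,\ \frac{\sqrt k}{\sqrt k+\sqrt d}\}\cdot\mathrm{OPT}$ for gross-substitutes buyers who want at most $d$ items (one may always take $d=m$).

Arnosti and Ma [AM23] prove that, for one item with $k$ copies in random order, no static threshold guarantees more than

$$
1-\frac{e^{-k}k^k}{k!}=1-\frac{1+o(1)}{\sqrt{2\pi k}}
$$

of $\mathrm{OPT}$. Hence the optimal loss for unit-demand buyers is $\Theta(1/\sqrt k)$, and for $k=1$ the optimal ratio for both classes is exactly $1-1/e$.

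Theorem 1 follows from three lemmas, each valid at every price vector of a $\chi$-sensitive market. The first is the core of the argument.

**Lemma 2.** Every item satisfies $u_ja_j\ge\frac{k_j}{\chi}(1-u_j)(1-a_j)$.

**Lemma 3.** If $a_j\le1-1/e$, then $u_j\ge1-1/e$.

**Lemma 4.** Suppose that $a_j\ge\gamma_j$ for every $j$, and that $u_j\ge\gamma_j$ whenever $p_j>0$. Then the expected welfare is at least $\sum_j\gamma_jV_j$ for every plan.

*Proof of Theorem 1.* If $p_j>0$, then $a_j=\gamma_j$ by (2). When $\gamma_j=1-1/e$, Lemma 3 gives $u_j\ge\gamma_j$. Otherwise $\gamma_j/(1-\gamma_j)=\sqrt{k_j/\chi}$, so Lemma 2 gives $u_j\ge\sqrt{k_j/\chi}\,(1-u_j)$, which is again $u_j\ge\gamma_j$. Now apply Lemma 4. ∎

Lemmas 3 and 4 are proved in Appendices C and D. We prove Lemma 2 here, using the following form of the Efron–Stein inequality [BLM13, Theorem 3.1].

**Fact 1.** Let $F$ be a bounded function of independent random variables $X_1,\dots,X_n$. For each $i$, let $F^{(i)}$ be a bounded function of these variables that does not depend on $X_i$. Then $\operatorname{Var}(F)\le\sum_i\mathbb E[(F-F^{(i)})^2]$.

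*Proof of Lemma 2.* Fix $j$, and write $\varphi(t)=\mathbb E[Z_j(t)]$ and $q(t)=\Pr\{Z_j(t)>0\}$. If $\varphi(1)=0$, then $u_j=1$ and the claim holds. Otherwise $\varphi$ and $q$ are positive on $[0,1]$.

*Step 1: stopping early is the same as removing buyers at random.* Each buyer arrives by time $t$ independently with probability $t$. Conditional on who has arrived, their relative order is uniform.

So give each buyer a valuation, a uniform priority in $[0,1]$, and a bit that equals one with probability $t$, all independently. Let $B$ be the set of buyers with bit one, and serve them in order of priority. Then $F=F_j(B)$ has the law of $Z_j(t)$. Put $F^{(i)}=F_j(B\setminus\{i\})$.

*Step 2: the total effect of single buyers is the sales rate.* If buyer $i$'s bit has its own probability $t_i$, then $\mathbb E[F]$ is affine in each $t_i$. Differentiating along $t_1=\dots=t_n=t$ gives

$$
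-\varphi'(t)=\sum_i\mathbb E\big[F_j(B\setminus\{i\})-F_j(B\cup\{i\})\big].
$$

The $i$-th difference does not depend on buyer $i$'s bit. Moreover, $F^{(i)}-F$ equals this difference when the bit is one, and equals zero otherwise. Hence

$$
-t\varphi'(t)=\sum_i\mathbb E\big[F^{(i)}-F\big].
$$

*Step 3: sensitivity bounds the variance.* We have $0\le F^{(i)}-F\le\chi$. Apply Fact 1, with $X_i$ consisting of buyer $i$'s valuation, priority and bit:

$$
\operatorname{Var}(F)\le\chi\sum_i\mathbb E\big[F^{(i)}-F\big]=-\chi t\varphi'(t)\le-\chi\varphi'(t). \tag{3}
$$

*Step 4: a chance of stockout forces variance.* By Cauchy–Schwarz, $\varphi(t)^2=\mathbb E[F\,\mathbf 1\{F>0\}]^2\le q(t)\,\mathbb E[F^2]$. Thus

$$
\operatorname{Var}(F)\ge\varphi(t)^2\left(\frac1{q(t)}-1\right). \tag{4}
$$

*Step 5: integration.* Inequalities (3) and (4) give $(1/\varphi)'\ge(1/q-1)/\chi$. Integrate over $[0,1]$, using $\varphi(0)=k_j$ and the convexity of $x\mapsto1/x$:

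$$
\frac1{k_j}\cdot\frac{u_j}{1-u_j}=\frac1{\varphi(1)}-\frac1{k_j}\ \ge\ \frac1\chi\int_0^1\left(\frac1{q(t)}-1\right)dt\ \ge\ \frac1\chi\cdot\frac{1-a_j}{a_j}.
$$

Rearranging proves the lemma. ∎

Neither the number of items nor the values enter this calculation. A cascade of stockouts may make the variance in (3) much larger than $k_j$, but only by raising the sales rate as well.

## 5 Amplified Prices with Group-Level Guarantees

Suppose that each buyer's type includes an observable label $g$ from a finite set of groups. As in Amplified Bid Price Control [FLP+23], we give group $g$ an amplifier $\lambda_g\ge0$, so that its members maximize $(1+\lambda_g)v_i(S)-p(S)$. Equivalently, they receive a fixed percentage discount.

Let $W_g$ be the expected total value received by group $g$. Fix a plan, and let $T_g$ be the corresponding value under the plan.

**Theorem 2.** Suppose that buyers are gross substitutes and want at most $d$ items. Let $\gamma=\min_j\gamma_j$ with $\chi=d$. For every $L\ge0$, there are static prices and amplifiers $\lambda_g\in[0,L]$ such that

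$$
\sum_gW_g\ge\gamma\sum_gT_g\qquad\text{and}\qquad\sum_g(\gamma T_g-W_g)^+\le\frac{\mathrm{OPT}}{1+L}.
$$

Thus every group receives a $\gamma$ fraction of its target up to an arbitrarily small error, even if it consists of a single buyer. Unlike the guarantees of [FLP+23], this one holds in expectation and not ex post.

*Proof.* Put $z_g=W_g-\gamma T_g$. Extend the map in Appendix B by sending $\lambda_g$ to the projection of $\lambda_g-z_g$ onto $[0,L]$, and choose the price cap for the valuations $(1+L)v_i$. A member of group $g$ behaves as if she faced prices $p/(1+\lambda_g)$. The continuity argument of Appendix B therefore applies to every $a_j$ and $W_g$ as functions of $(p,\lambda)$.

Take a fixed point. Its prices satisfy (2) for the amplified valuations, whose market is $d$-sensitive by Proposition 1. Theorem 1 applied to that market gives $\sum_g(1+\lambda_g)z_g\ge0$.

At the fixed point, $z_g>0$ implies $\lambda_g=0$, and $z_g<0$ implies $\lambda_g=L$. Hence

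$$
(1+L)\sum_g(-z_g)^+\le\sum_gz_g^+\le\sum_gW_g\le\mathrm{OPT}.
$$

The first inequality gives $\sum_gz_g\ge0$, and the full chain gives the second claim. ∎

## 6 Conclusions

For unit-demand buyers in random order, static prices lose a $\Theta(1/\sqrt k)$ fraction of the welfare in the worst case, whatever the size of the catalog. The barrier of $1/2$ in [Hua26] therefore depends on the arrival order. Several questions remain.

- Our loss exceeds the single-item loss by a factor tending to $\sqrt{2\pi}$. Is the single-item ratio attainable for every $k$?
- Can prices with a comparable guarantee be computed in polynomial time from samples?
- What can static prices achieve for unit-demand buyers in a known but arbitrary order? Step 1 of Lemma 2 is unavailable there.
- For general gross substitutes and $k\ge2$, we place the optimal ratio between $1-1/e$ and $0.99$. What is its value?

## A Sensitivity of Gross-Substitutes Markets (Proposition 1)

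For $R'\subseteq R$, each buyer's choices satisfy

$$
D(R)\cap R'\subseteq D(R')\qquad\text{and}\qquad|D(R')|\le|D(R)|\le d. \tag{5}
$$

For unit-demand buyers this is immediate. In general, raise all prices by a small $\eta>0$. By Assumption 1, $D(R)$ becomes the unique maximizer within $R$, for every $R$. Removing an item amounts to making it prohibitively expensive, so the inclusion follows from the definition of gross substitutes.

The inequality $|D(R')|\le|D(R)|$ is the law of aggregate demand [HM05]: a quasilinear gross-substitutes buyer with unique demands does not demand more items when prices rise. Finally, $|D(R)|\le d$ because $D(R)$ is the smallest maximizer.

Compare the inventory vector $x$ of the run without buyer $i$ with the vector $y$ of the run with her. Immediately after her turn, $x\ge y$ and $\|x-y\|_1\le d$. We show that each later buyer preserves both properties.

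Such a buyer sees $R=\{j:x_j>0\}$ in one run and $R'=\{j:y_j>0\}\subseteq R$ in the other. If $x_j>y_j$, one purchase cannot bring $x_j$ below $y_j$. If $x_j=y_j$ and $j\in D(R)$, then $j\in R'$, so $j\in D(R')$ by (5). Thus $x\ge y$ persists. The quantity $\|x-y\|_1$ changes by $|D(R')|-|D(R)|\le0$.

At the end, therefore, $0\le x_j-y_j\le d$ for every $j$. ∎

## B Existence of Calibrated Prices (Lemma 1)

We first show that $a_j$ is continuous. Fix $p$ and a valuation for which Assumption 1 holds at $p$. If $p'\ge0$ is close enough to $p$, every maximizer within $R$ at $p'$ is also a maximizer at $p$, since there are finitely many bundles. Such a maximizer contains $D(R)$ and has the same value. Hence $D(R)$ is also the smallest maximizer at $p'$.

Almost surely, then, the whole run is unchanged in a neighborhood of $p$. Dominated convergence gives continuity of $a_j$, and of the expected value received by any group.

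Choose $\bar p>0$ such that $\sum_i\Pr\{v_i(\{j\})>\bar p\}<1-\gamma_j$ for every $j$. By submodularity and minimality of $D_i(R)$, a buyer takes $j$ only if $v_i(\{j\})>p_j$. Therefore $a_j(p)>\gamma_j$ whenever $p_j=\bar p$.

Map $[0,\bar p]^m$ to itself by sending $p_j$ to the projection of $p_j+\gamma_j-a_j(p)$ onto $[0,\bar p]$. Brouwer's theorem gives a fixed point. There, $a_j<\gamma_j$ would force $p_j=\bar p$, which is impossible, while $a_j>\gamma_j$ forces $p_j=0$. This is (2). ∎

## C A Bound for Every Supply (Lemma 3)

Describe each buyer's state as either absent, written $\varnothing$, or present with a valuation and priority. Let $\mathbb E_t$ denote expectation when each buyer is present independently with probability $t\in(0,1]$.

We claim that if a bounded function $G\ge0$ of the states never decreases when a buyer is made absent, then

$$
\mathbb E_t[G^t]\ge(\mathbb E_1[G])^t. \tag{6}
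$$

The proof is by induction on $n$, the case $n=0$ being trivial. For a state $\omega$ of buyer $1$, let $H(\omega)$ be the expectation of $G$ when all other buyers are present. Then $H(\omega)\le H(\varnothing)$. If $H(\varnothing)=0$, the right side of (6) is zero.

Otherwise put $\rho=H(\omega)/H(\varnothing)\in[0,1]$ for a random present state $\omega$. The induction hypothesis, the bound $\rho^t\ge\rho$, and the weighted AM–GM inequality give

$$
\mathbb E_t[G^t]\ \ge\ H(\varnothing)^t\big(1-t+t\,\mathbb E[\rho^t]\big)\ \ge\ H(\varnothing)^t\big(1-t+t\,\mathbb E[\rho]\big)\ \ge\ \big(H(\varnothing)\,\mathbb E[\rho]\big)^t .
$$

The last expression is $(\mathbb E_1[G])^t$, which proves (6).

Apply (6) to $G=\mathbf 1\{F_j(B)>0\}$, which qualifies by Definition 1. With $q$ as in Lemma 2, we obtain $q(t)\ge q(1)^t$. If $q(1)>1/e$, then $a_j>\int_0^1e^{-t}\,dt=1-1/e$. Thus $a_j\le1-1/e$ implies $q(1)\le1/e$, and so $u_j\ge1-q(1)\ge1-1/e$. ∎

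## D From Utilization and Availability to Welfare (Lemma 4)

Welfare is revenue plus buyer utility. The expected revenue is $\sum_jp_jk_ju_j\ge\sum_j\gamma_jk_jp_j$.

Let $R_i$ be the set in stock when buyer $i$ arrives. It is also the set in stock at that time in the run without her, so it is independent of $(v_i,S_i)$. Removing her cannot lower any inventory, and her arrival time is uniform and independent of that run. Hence $\Pr\{j\in R_i\}\ge a_j\ge\gamma_j$.

She could purchase $\{j\in S_i\cap R_i:c_{ij}>p_j\}$. By (1), and since $c_{ij}=0$ for $j\notin S_i$, her expected utility is at least

$$
\sum_j\gamma_j\,\mathbb E[(c_{ij}-p_j)^+]\ \ge\ \sum_j\gamma_j\big(\mathbb E[c_{ij}]-p_j\Pr\{j\in S_i\}\big).
$$

Summing over buyers gives at least $\sum_j\gamma_j(V_j-k_jp_j)$. Adding the revenue completes the proof. ∎

## E Impossibility without Low Sensitivity (Proposition 2)

**The instance.** Let $\beta=4^{-(k-1)}$. Choose an integer $r$ so large that $h=\ln r$ satisfies $e^{\beta h/2-6}\ge80k$ and $(h+5)/r\le1/10$. Choose an integer $N\ge\max\{2r(h+4),1000r\}$, and put $w=1/N$ and $\zeta=r/N^2$.

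The items are $0$ and a *pool* $1,\dots,N$, each with $k$ copies. Every occurrence of $Y$ below is an independent uniform variable on $[0,1]$, and unspecified values are zero.

- Each pool item has $k-1$ *owners*, who value it at $w(1+Y)$.
- One additive *wholesaler* is active with probability $1/2$. If active, she values each pool item at $w(2+Y)$.
- Each of $r$ unit-demand *browsers* values item $0$ at $1+\zeta Y$. She lists each pool item independently with probability $1/r$, and values each listed item at $w(2+Y)$.
- One *premium buyer* values item $0$ at $200k(1+\zeta Y)$ with probability $1/200$.

**Accounting.** Let $Q=1.5(k-1)+1.25+2k\le3.5k$. We can serve all owners, the wholesaler and the premium buyer, and give the remaining copies of item $0$ to browsers. Hence $\mathrm{OPT}\ge Q-1/200$.

Under any prices, the expected contributions to welfare have the following upper bounds.

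| Contribution | Upper bound |
|---|---|
| owners | $1.5(k-1)$ |
| wholesaler | $1.25$ |
| browsers, from item $0$ | $(1+\zeta)k$ |
| browsers, from the pool | $3r/N$ |
| premium buyer | $(1+\zeta)k$ |

These bounds sum to at most $Q+k/200$. It suffices to show that one contribution falls short of its bound by $k/20$, because $Q+k/200-k/20\le0.99(Q-1/200)$.

Call a pool item $b$ *cheap* if $p_b\le1.5w$. Define

$$
x=1-p_0,\qquad g_b=\Pr\{w(2+Y)-p_b>x\},\qquad\Lambda=\frac1r\sum_{b=1}^Ng_b .
$$

A browser's utility for item $0$ lies in $[x,x+\zeta]$.

**Case 1: fewer than half of the pool items are cheap.** An owner of any other item does not buy when her value is at most $1.5w$. This loses $0.625w$ in expectation. The total shortfall is at least $0.3(k-1)\ge k/20$.

**Case 2: $\Lambda\ge h+4$.** Condition on the wholesaler being inactive. A pool item can then sell out only if a browser buys it, so at most $r$ pool items ever sell out.

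A browser takes item $0$ only if no listed item in stock gives her utility above $x+\zeta$. Replacing $x$ by $x+\zeta$ lowers each $g_b$ by at most $\zeta/w=r/N$. The stockouts and this replacement therefore each lower $\Lambda$ by at most one.

Her valuation is independent of the stock she finds, so she takes item $0$ with probability at most $e^{-(\Lambda-2)}\le e^{-2}/r$. The browsers' shortfall from item $0$ is thus at least $(k-e^{-2})/2\ge k/20$.

**Case 3: at least half of the pool items are cheap, and $\Lambda<h+4$.** Here $x>0$. Otherwise every cheap item would have $g_b=1$, giving $\Lambda\ge N/(2r)\ge h+4$.

Call a cheap item *exposed* if all its owners have value above $1.5w$ and arrive before time $1/2$. Cheap items are exposed independently with probability $\beta$. Let $\Lambda'$ be the part of $\Lambda$ that comes from items that are not exposed.

Cheap items have the largest values of $g_b$, so they account for at least $\Lambda/2$. Hence

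$$
\mathbb E[\Lambda']\le h+4-\beta h/2\qquad\text{and}\qquad\operatorname{Var}(\Lambda')\le\Lambda/r\le1/10 .
$$

By Chebyshev's inequality, $\Lambda'\le h+5-\beta h/2$ with probability at least $0.9$. Independently, with probability $1/4$, the wholesaler is active and arrives before time $1/2$. In that event every exposed item sells out by time $1/2$.

Condition on the owners and the wholesaler, and suppose that both events occur. Call a browser *eager* if she arrives in $[1/2,3/4]$ and none of her listed, unexposed items gives her utility above $x$. Using $1-y\ge e^{-y-y^2}$ for $0\le y\le1/2$, browsers are eager independently with probability at least

$$
\frac14e^{-(1+1/r)\Lambda'}\ \ge\ \frac{e^{\beta h/2-6}}{4r}\ \ge\ \frac{20k}{r}.
$$

By Chebyshev's inequality, at least $k$ browsers are eager with probability at least $0.9$. Each of them takes item $0$ if it is in stock.

Consequently, on an event of probability at least $0.9^2/4\ge1/5$ that is independent of the premium buyer, item $0$ sells out by time $3/4$. She arrives after that time with probability $1/4$, so her shortfall is at least $k/20$. ∎
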